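\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\kk}[1]{k\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Coupled systems of arrows and the incidence of Schubert cells in equivariant Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} When the closure of a Schubert cell of an equivariant Hilbert scheme of the plane meets another cell, a theorem of Evain provides two systems of arrows between the corresponding staircases. He left open whether the converse holds. We show that it fails, for every positive grading and in every characteristic. The reason is that the two systems can be chosen to satisfy a joint condition along every vertical line, which gives a strictly stronger combinatorial condition for incidence. For widely separated staircases we obtain a necessary and sufficient condition: the two differences of the staircases must be the cokernel and the kernel of one nilpotent endomorphism.

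\section{Introduction}

\noindent
{\bf The problem.}\\
Let $k$ be an algebraically closed field and let $a>0>b$ be coprime integers. Grade $k[x,y]$ by $d(x)=-b$, $d(y)=a$. The homogeneous ideals of finite colength with Hilbert function $H$ form a projective variety $\HH_{ab}(H)$. Sorting them by initial ideal divides this variety into Schubert cells $C(E)$, indexed by staircases $E\subset\NN^2$. We call a pair $(E,F)$ \emph{incident} if $\overline{C(E)}\cap C(F)\neq\emptyset$. The weak incidence problem asks which pairs are incident.

\medskip\noindent
{\bf Motivations.}\\
Grassmannians are among the varieties $\HH_{ab}(H)$, and there the answer is the Bruhat order. In general the $\HH_{ab}(H)$ are components of torus fixed loci in the Hilbert scheme of points of the plane, whose topology is studied through such cell decompositions [ES]. One would like to know what replaces the Bruhat order.

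\medskip\noindent
{\bf Known results.}\\
Yam\'eogo [Y] found a numerical necessary condition for incidence and showed that it is not sufficient. Evain [E] refined it: an incident pair carries one system of arrows between the staircases and another between their complements. He proved the converse for Grassmannians, and reported that he knew no counterexample to it in general.

Hering and Maclagan [HM] obtained more restrictive, two-sided arrow conditions for the stronger relation of being joined by a one dimensional torus orbit. They checked sufficiency up to $16$ points, and they too knew no counterexample. Inside the locus of complete intersections, the closures of the cells were determined by Altafi, Iarrobino and Khatami [AIK].

\medskip\noindent
{\bf The results.}\\
In Evain's theorem the two systems are unrelated. We show that they can be \emph{coupled} (theorem \ref{main}). Draw any vertical line and, in each system, collect the ends of the arrows which cross it. The two sets obtained can then be cut into congruent pieces, stacked in opposite orders.

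This condition is strictly stronger than Evain's. For the standard grading, the ideals of colength $58$
$$I^E=(x^{11},x^7y,x^4y^6,y^9),\qquad I^F=(x^9,x^7y,x^4y^6,xy^9,y^{11})$$
carry both systems of arrows but no coupled ones. So the converse of Evain's theorem is false, and the example transfers to every $(a,b)$ (theorem \ref{counter}).

When $F\setminus E$ and $E\setminus F$ are \emph{widely separated}, we give a necessary and sufficient condition (theorem \ref{exact}). The pair is incident exactly when the modules spanned by these two sets are the cokernel and the kernel of a nilpotent endomorphism of a graded module. In the standard grading, if the staircases do not differ in three consecutive degrees, this is equivalent to the existence of coupled systems. The earlier arrow conditions, even the two-sided ones, put no restriction on the two modules beyond equality of their Hilbert functions (proposition \ref{blind}).

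We do not obtain a combinatorial characterization of all incident pairs. Section \ref{example} shows that coupling stops being sufficient once three consecutive degrees are involved.

\medskip\noindent
{\bf The methods.}\\
We degenerate an ideal $I$ of $C(E)$ to the monomial ideal of $F$, and follow the ideals $I+(x^j)$ and $I\cap(x^j)$. Their limits give the two systems. The failure of the sum, and of the intersection, to commute with the limit is measured by one and the same torsion module, and this couples the systems. For widely separated pairs the degeneration can be rebuilt from that module.

Nilpotent endomorphisms play a similar part in the theorem of Riedtmann and Zwara on degenerations of modules [R], [Z], and their cones are studied in [SZ]. None of these results is needed below.

\section{Cells, limits and arrows}

\subsection{Notations}

Put $R=k[x,y]$, graded as above. The characteristic of $k$ is arbitrary. Ideals are homogeneous, modules are graded and their morphisms have degree $0$. We identify monomials with points of $\NN^2$, and write $d_x(m)$, $d_y(m)$ for the exponents of $m$.

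Monomials are ordered by degree, then by $d_y$. Two monomials of equal degree differ by a multiple of $(a,b)$, and the smaller one has the larger $d_x$. Hence initial ideals satisfy
\begin{equation}\label{ini}
\ini(I+(x^j))=\ini(I)+(x^j),\qquad \ini(I\cap(x^j))=\ini(I)\cap(x^j).
\end{equation}
A monomial ideal is identified with its set of monomials. A staircase $E$ is a finite set of monomials closed under division. Its complement $E^c$ spans an ideal $I^E$, and $C(E)$ is the set of ideals with initial ideal $I^E$. In a \emph{pair} $(E,F)$, the two staircases always have the same Hilbert function.

\subsection{Limits}

Let $\cO=k[[t]]$ and $K=k((t))$. For an ideal $J\subset K[x,y]$, put
$$J^\circ=J\cap\cO[x,y],\qquad \lim J=J^\circ/tJ^\circ\subset R.$$
The ideals $J$ and $\lim J$ have the same Hilbert function. For an $\cO$-module $N$, we write $N[t^i]$ for the kernel of $t^i$.

\begin{lm}\label{arc}
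The pair $(E,F)$ is incident if and only if there is an ideal $I\subset K[x,y]$ with $\ini(I)=I^E$ and $\ini(\lim I)=I^F$. In that case one may take $\lim I=I^F$.
\end{lm}

\begin{proof}
Such an ideal amounts to a morphism $\operatorname{Spec}\cO\to\HH_{ab}(H)$ sending the generic point into $C(E)$ and the closed point into $C(F)$. So its existence implies incidence.

Conversely, $\overline{C(E)}$ is stable under the torus, and the orbit closure of an ideal contains its initial ideal. For an incident pair we therefore have $I^F\in\overline{C(E)}$. If $E=F$, take the constant family. Otherwise choose an irreducible curve in $\overline{C(E)}$ which passes through $I^F$ and meets $C(E)$, normalize it, and complete at a point over $I^F$.
\end{proof}

\subsection{Evain's condition}

An arrow is a couple $(P,Q)$ of monomials of the same degree, with origin $P$, end $Q$ and length $|d_x(P)-d_x(Q)|$. In a system, $\ell(Q)$ denotes the length of the arrow ending at $Q$.

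\begin{defi}
A \emph{system from $E$ to $F$} is a set $S$ of arrows $(P,Q)$ forming a bijection $E\to F$, such that $d_x(Q)\leq d_x(P)$ and such that $\ell(Q)\leq\ell(mQ)$ whenever $Q,mQ\in F$.

A \emph{system from $E^c$ to $F^c$} is a set $S^c$ of arrows $(P,Q)$ forming a bijection $E^c\to F^c$, such that $d_x(Q)\geq d_x(P)$ and such that $\ell(Q)\geq\ell(mQ)$ whenever $Q\in F^c$.

Here $m$ is any monomial. The pair $(E,F)$ satisfies \emph{Evain's condition} if both kinds of systems exist.
\end{defi}

The main theorem of [E] says that incident pairs satisfy this condition. It is stated there with the dual staircases in a box instead of the complements. The two forms correspond under the central symmetry of the box [E, \S 3.2.1]. When describing a system, we list only its arrows of nonzero length.

The next lemma carries examples from the standard grading $(1,-1)$ to any other. Let $\widetilde E$ be the staircase obtained from $I^E$ by substituting $x^a,y^{-b}$ for $x,y$.

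\begin{lm}\label{dilate}
The pair $(E,F)$ is incident for $(1,-1)$ if and only if $(\widetilde E,\widetilde F)$ is incident for $(a,b)$. If the first pair satisfies Evain's condition, so does the second.
\end{lm}

\begin{proof}
The ring $K[x,y]$ is free over $K[x^a,y^{-b}]$ on the monomials $m=x^\alpha y^\beta$ with $\alpha<a$, $\beta<-b$, whose degrees are distinct modulo $ab$. A homogeneous ideal is therefore of the form $\bigoplus_m mI_m$, where the $I_m$ are homogeneous ideals of the subring containing $I_1$. If it has the Hilbert function of $I^{\widetilde E}$, all the $I_m$ have the same Hilbert function, so all equal $I_1$. Thus it is extended from the subring. Extension commutes with $\ini$ and $\lim$, and lemma \ref{arc} gives the first assertion.

For the second, replace each arrow $(P,Q)$ by the arrows $(m\widetilde P,m\widetilde Q)$, where $\widetilde P=P(x^a,y^{-b})$. The inequalities persist, because $m\widetilde Q$ can divide $m'\widetilde{Q'}$ only if $Q$ divides $Q'$.
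\end{proof}

\section{A stronger necessary condition}

\subsection{Statement of the result}

\begin{defi}\label{opposed}
Two finite sets of monomials $A$, $B$ are \emph{opposed} if there are partitions $A=A_1\sqcup\dots\sqcup A_s$ and $B=B_1\sqcup\dots\sqcup B_s$ such that:
\begin{enumerate}
\item $B_i$ is a translate of $A_i$ by an integer multiple of $(a,b)$;
\item if a monomial of $A_i$ divides a monomial of $A_{i'}$, then $i\leq i'$;
\item if a monomial of $B_i$ divides a monomial of $B_{i'}$, then $i\geq i'$.
\end{enumerate}
\end{defi}

\begin{defi}
Let $S$ be a system from $E$ to $F$ and $S^c$ a system from $E^c$ to $F^c$. For $j\geq0$, put
\begin{align*}
A(j)&=\{Q\ :\ (P,Q)\in S,\ \ d_x(Q)<j\leq d_x(P)\},\\
B(j)&=\{Q\ :\ (P,Q)\in S^c,\ d_x(P)<j\leq d_x(Q)\}.
\end{align*}
The two systems are \emph{coupled} if $A(j)$ and $B(j)$ are opposed for every $j$.
\end{defi}

\begin{thm}\label{main}
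If $\overline{C(E)}\cap C(F)\neq\emptyset$, there exist a system from $E$ to $F$ and a system from $E^c$ to $F^c$ which are coupled.
\end{thm}

\subsection{Proof of theorem \ref{main}}

By lemma \ref{arc}, choose $I\subset K[x,y]$ with $\ini(I)=I^E$ and $\lim I=I^F$. Put
$$U_j=\lim\,(I+(x^j)),\qquad V_j=\lim\,(I\cap(x^j)).$$
Both sequences of ideals are decreasing, and
\begin{equation}\label{UV}
U_j\supset I^F+x^jR,\quad V_j\subset I^F\cap x^jR,\quad xU_j\subset U_{j+1},\quad xV_j\subset V_{j+1}.
\end{equation}
We have $U_0=R$, $V_0=I^F$, and $U_j=I^F$ for large $j$. By (\ref{ini}), $U_j$ has the Hilbert function of $I^E+x^jR$, and $V_j$ has that of $I^E\cap x^jR$.

\subsubsection{Construction of the two systems}

For $Q\in F$, let $u(Q)$ be the largest $j$ with $Q\in\ini(U_j)$. Comparing Hilbert functions, we see that in each degree there are as many $Q\in F$ with $u(Q)=j$ as there are $P\in E$ with $d_x(P)=j$, namely zero or one. So the arrows $(P,Q)$ with $d_x(P)=u(Q)$ form a bijection $S$ from $E$ to $F$. By (\ref{UV}),
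$$u(Q)\geq d_x(Q),\qquad u(mQ)\geq u(Q)+d_x(m)\quad\text{if } mQ\in F.$$
Since $\ell=u-d_x$, the set $S$ is a system.

For $Q\in F^c$, let $v(Q)$ be the largest $j$ with $Q\in\ini(V_j)$. In the same way, the arrows $(P,Q)$ with $d_x(P)=v(Q)$ form a bijection $S^c$ from $E^c$ to $F^c$, and
$$v(Q)\leq d_x(Q),\qquad v(mQ)\geq v(Q)+d_x(m).$$
Since now $\ell=d_x-v$, the set $S^c$ is a system. By construction,
\begin{equation}\label{AB}
A(j)=\ini(U_j)\setminus(I^F+x^jR),\qquad B(j)=(I^F\cap x^jR)\setminus\ini(V_j).
\end{equation}

\subsubsection{The two systems are coupled}

\begin{prop}\label{torsion}
For every $j$ there is a graded $\cO[x,y]$-module $N$ of finite length with
$$N/tN\simeq U_j/(I^F+x^jR),\qquad N[t]\simeq(I^F\cap x^jR)/V_j .$$
\end{prop}

\begin{proof}
Let $N$ be the cokernel of the injection
$$I^\circ/(I\cap(x^j))^\circ\longrightarrow (I+(x^j))^\circ/(x^j)^\circ .$$
In each degree, source and target are free $\cO$-modules of the same rank, and in large degrees the map is bijective. So $N$ has finite length. Modulo $t$ the map becomes the natural map $I^F/V_j\to U_j/x^jR$. By the snake lemma, its cokernel is $N/tN$ and its kernel is $N[t]$.
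\end{proof}

The following lemma is the standard construction behind Jantzen's filtration.

\begin{lm}\label{layers}
Let $N$ be a graded $\cO[x,y]$-module with $t^sN=0$. There are filtrations by submodules
$$N/tN=M_0\supset\dots\supset M_s=0,\qquad 0=M'_0\subset\dots\subset M'_s=N[t]$$
with $M_{i-1}/M_i\simeq M'_i/M'_{i-1}$ for all $i$.
\end{lm}

\begin{proof}
Let $M_i$ be the image of $N[t^{s-i}]$ in $N/tN$, and let $M'_i=t^{s-i}N\cap N[t]$. Multiplication by $t^{s-i}$ maps $N[t^{s-i+1}]$ onto $M'_i$. It sends $z$ into $M'_{i-1}$ exactly when $z\in N[t^{s-i}]+tN$, that is, when the class of $z$ lies in $M_i$.
\end{proof}

To pass from modules to monomials, we use the relative position of two flags. The same idea produces the arrows in [E] and [HM].

\begin{lm}\label{flags}
Let $J_1\supset J_2$ and $J_3\supset J_4$ be ideals of $R$ such that $J_1/J_2$ and $J_3/J_4$ are isomorphic modules of finite length. Then $A=\ini(J_1)\setminus\ini(J_2)$ and $B=\ini(J_3)\setminus\ini(J_4)$ are opposed.
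\end{lm}

\begin{proof}
Identify the two quotients with one module $M$. For a nonzero homogeneous $z\in M$, let $\alpha(z)\in A$ be the initial monomial of its normal form modulo $J_2$, and let $\beta(z)\in B$ be that of its normal form modulo $J_4$. For a monomial $m$ with $mz\neq0$, we have $\alpha(mz)\leq m\alpha(z)$. If $m\alpha(z)\in A$, then $mz\neq0$ and equality holds. The same is true for $\beta$ and $B$.

In each degree, $\alpha$ and $\beta$ define two complete flags, and two flags have a common adapted basis. We obtain a homogeneous basis $(z_P)_{P\in A}$ of $M$ and a degree preserving bijection $e:A\to B$ with $\alpha(z_P)=P$ and $\beta(z_P)=e(P)$. For any nonzero homogeneous $z$, the monomials $\alpha(z)$ and $\beta(z)$ are the largest $P$ and the largest $e(P)$ among the $z_P$ which occur in $z$. Therefore
$$e(\alpha(z))\leq\beta(z),\qquad e^{-1}(\beta(z))\leq\alpha(z).$$
Applied to $z=mz_P$, with $Q=e(P)$, this gives
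$$e(mP)\leq mQ\quad\text{if }mP\in A,\qquad e^{-1}(mQ)\leq mP\quad\text{if }mQ\in B.$$
Put $\sigma(P)=d_x(e(P))-d_x(P)$. Since smaller monomials have larger $d_x$, the function $\sigma$ is nondecreasing under multiplication in $A$, and $\sigma\circ e^{-1}$ is nonincreasing under multiplication in $B$. On each level set of $\sigma$, the map $e$ is a translation. The level sets, in increasing order, and their images under $e$ are the required partitions.
\end{proof}

We can now finish the proof. Fix $j$. Proposition \ref{torsion} and lemma \ref{layers} give chains of ideals
$$U_j=J_0\supset\dots\supset J_s=I^F+x^jR,\qquad V_j=J'_0\subset\dots\subset J'_s=I^F\cap x^jR$$
with $J_{i-1}/J_i\simeq J'_i/J'_{i-1}$. By (\ref{AB}), $A(j)$ is the disjoint union of the layers $\ini(J_{i-1})\setminus\ini(J_i)$, and $B(j)$ is the disjoint union of the layers $\ini(J'_i)\setminus\ini(J'_{i-1})$.

Multiplication by a monomial cannot lower the index of the layer in $A(j)$, and cannot raise it in $B(j)$. Layers with the same index are opposed by lemma \ref{flags}. Concatenating their partitions for $i=1,\dots,s$ shows that $A(j)$ and $B(j)$ are opposed. \qed

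\section{A necessary and sufficient condition}

\subsection{Statement of the result}

For a pair $(E,F)$, put $A=F\setminus E$ and $B=E\setminus F$. These sets are bases of the $R$-modules
$$\kk A=I^E/(I^E\cap I^F),\qquad \kk B=I^F/(I^E\cap I^F).$$

\begin{defi}\label{sep}
The pair $(E,F)$ is \emph{separated} if there are integers $j\geq0$ and $d_0<d_1$ such that:
\begin{enumerate}
\item $x^j$ divides every monomial of $B$ and no monomial of $A$, and all these monomials have degree strictly between $d_0$ and $d_1$;
\item in the degrees strictly between $d_0$ and $d_1$, the ideal $I^E\cap x^jR$ has no minimal generator and $R/(I^E+x^jR)$ has no socle.
\end{enumerate}
It is \emph{widely separated} if, in addition, $E$ has no monomial of degree $>d_1$ and there are monomials $g_1,\dots,g_p,s_1,\dots,s_q$ of degree $>d_0$ such that, with $m$ running over all monomials:
\begin{enumerate}
\setcounter{enumi}{2}
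\item the products $mg_i$ of degree $\leq d_1$ list without repetition the monomials of $I^E\setminus x^jR$ of degree $\leq d_1$;
\item the fractions $s_i/m$ of degree $>d_0$ list without repetition the monomials of $E\cap x^jR$ of degree $>d_0$.
\end{enumerate}
\end{defi}

Condition 4 requires in particular that these fractions be monomials.

\begin{thm}\label{exact}
For a widely separated pair, the following are equivalent:
\begin{enumerate}
\item[(i)] $\overline{C(E)}\cap C(F)\neq\emptyset$;
\item[(ii)] some finite dimensional graded $R$-module $N$ has a nilpotent endomorphism $t$ with cokernel $\kk A$ and kernel $\kk B$.
\end{enumerate}
If the grading is standard and $A$ does not meet three consecutive degrees, they are also equivalent to each of:
\begin{enumerate}
\item[(iii)] the pair admits coupled systems;
\item[(iv)] $A$ and $B$ are opposed.
\end{enumerate}
\end{thm}

\subsection{Proof of theorem \ref{exact}}

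\begin{lm}\label{rigid}
Let $(E,F)$ be separated. Let $U\supset I^F+x^jR$ and $V\subset I^F\cap x^jR$ be ideals with the Hilbert functions of $I^E+x^jR$ and $I^E\cap x^jR$ respectively. Then
$$U=I^E+x^jR,\qquad V=I^E\cap x^jR.$$
Moreover, any systems $S$, $S^c$ for this pair satisfy $A(j)=A$ and $B(j)=B$.
\end{lm}

\begin{proof}
In degrees $\leq d_0$ and $\geq d_1$, the staircases agree and both equalities follow by counting dimensions. Let $d_0<n<d_1$.

Suppose that $V=I^E\cap x^jR$ in degrees $<n$. As $I^E\cap x^jR$ has no minimal generator of degree $n$, it is contained in $V$ in degree $n$, hence equal to $V$ there.

Suppose that $U=I^E+x^jR$ in degrees $>n$. Then the elements of $U$ of degree $n$ map into the socle of $R/(I^E+x^jR)$, which vanishes in that degree. Equality in degree $n$ follows again. Induction gives the first assertion.

Given systems, let $U$ be spanned by $I^F$ and the ends of the arrows of $S$ whose origin lies in $x^jR$. Let $V$ be spanned by the ends of the arrows of $S^c$ whose origin lies in $x^jR$. In both systems, the exponent $d_x$ of the origin does not decrease when the end is multiplied by a monomial. So $U$ and $V$ are ideals, and they satisfy the hypotheses. The two equalities then read $A(j)=A$ and $B(j)=B$.
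\end{proof}

We regard the module $N$ of (ii) as an $\cO[x,y]$-module of finite length. Proposition \ref{torsion} and lemma \ref{rigid} give (i)$\Rightarrow$(ii). Theorem \ref{main} gives (i)$\Rightarrow$(iii), and lemma \ref{rigid} gives (iii)$\Rightarrow$(iv). Two implications remain.

\subsubsection{Proof that (ii) implies (i)}

By Nakayama's lemma, $N$ lives in the degrees of $A$. Let $G$ be the free $\cO[x,y]$-module on $g_1,\dots,g_p$. By condition 3 of definition \ref{sep}, it maps onto $\kk A\simeq N/tN$. Lift this map to a surjection $\pi:G\to N$.

Let $W$ be the part of degree $>d_0$ of $x^jR/(I^E\cap x^jR)$. It contains $\kk B$ as a submodule. Let $M$ be any graded $\cO[x,y]$-module living in degrees $>d_0$. By condition 4, the morphisms $M\to W\otimes_k K/\cO$ correspond to the families of $\cO$-linear forms $\lambda_i:M_{d(s_i)}\to K/\cO$, through
$$z\longmapsto\sum_i\ \sum_{d(mz)=d(s_i)}(s_i/m)\otimes\lambda_i(mz).$$
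As $K/\cO$ is an injective $\cO$-module, the inclusion
$$N[t]\simeq\kk B\otimes t^{-1}\cO/\cO\ \subset\ W\otimes K/\cO$$
extends to a morphism $\iota:N\to W\otimes K/\cO$. It is injective, being so on $N[t]$. Since $G$ is free, $\iota\pi$ lifts to a morphism $\varphi:G\to W\otimes K$.

Write the elements of $W\otimes K$ as combinations of monomials of $E$. Let $I\subset K[x,y]$ be generated by $I^E\cap x^jR$, by the monomials of degree $>d_1$, and by the polynomials $g_i+\varphi(g_i)$. In degrees $\leq d_0$ and $>d_1$, it agrees with both $I^E$ and $I^F$.

In the remaining degrees, work modulo $I^E\cap x^jR$. There $I$ is the graph of $\varphi$. The monomials of $\varphi(z)$ are divisible by $x^j$ and those of $z$ are not, so $\ini(I)=I^E$. Moreover, since $\iota$ is injective,
$$I^\circ=\{z+\varphi(z)\ :\ z\in G,\ \varphi(z)\in W\otimes\cO\}=\{z+\varphi(z)\ :\ z\in\ker\pi\}.$$
Now reduce modulo $t$.
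\begin{itemize}
\item The elements $z\in\ker\pi$ reduce onto the kernel of $G/tG\to\kk A$. So every monomial of $I^F$ outside $x^jR$ lies in $\ini(\lim I)$.
\item For $z=tz'$ with $\pi(z')\in N[t]$, the reduction of $z+\varphi(z)$ is that of $t\varphi(z')$, and it runs through $\kk B$. So $I^F\cap x^jR\subset\lim I$.
\end{itemize}
Thus $\ini(\lim I)\supset I^F$, with equality because the Hilbert functions agree. Lemma \ref{arc} gives (i).

\subsubsection{Proof that (iv) implies (ii)}

Take partitions as in definition \ref{opposed}. Let $e:A\to B$ be the bijection which translates $A_i$ onto $B_i$, and put $\nu(P)=i$ for $P\in A_i$. On the graded $K$-vector space $X$ with basis $(z_P)_{P\in A}$, define an operator $x$ by letting the coefficient of $z_{P'}$ in $xz_P$ be
$$1\ \text{ if }P'=xP,\qquad t^{\nu(P)-\nu(P')}\ \text{ if }e(P')=x\,e(P),\qquad 0\ \text{ otherwise}.$$
The first case implies $\nu(P)\leq\nu(P')$, and the second implies $\nu(P)\geq\nu(P')$. So the two rules agree when both apply. Conversely, if one applies and $\nu(P)=\nu(P')$, then both apply, because $e$ is a translation on each piece. Define $y$ in the same way. As $X$ does not meet three consecutive degrees, $xy=yx=0$, and $X$ is a $K[x,y]$-module.

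The lattice $\Lambda=\bigoplus\cO z_P$ is stable under $x$ and $y$, and $\Lambda/t\Lambda\simeq\kk A$. In the basis $(t^{-\nu(P)}z_P)$, the two kinds of coefficients become $t^{\nu(P')-\nu(P)}$ and $1$. So this basis spans a stable lattice $\Lambda'$ with $\Lambda'/t\Lambda'\simeq\kk B$. Since $t^s\Lambda'\subset\Lambda$, the module $N=\Lambda/t^{s+1}\Lambda'$ satisfies
$$N/tN=\Lambda/t\Lambda\simeq\kk A,\qquad N[t]=t^s\Lambda'/t^{s+1}\Lambda'\simeq\kk B.$$
This completes the proof of theorem \ref{exact}. \qed

\section{Comparison to the known results}

\subsection{Evain's condition is not sufficient}

\begin{thm}\label{counter}
For the standard grading, the pair
$$I^E=(x^{11},x^7y,x^4y^6,y^9),\qquad I^F=(x^9,x^7y,x^4y^6,xy^9,y^{11})$$
satisfies Evain's condition and admits no coupled systems. Consequently, for every $(a,b)$ and in every characteristic, $(\widetilde E,\widetilde F)$ satisfies Evain's condition and is not incident.
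\end{thm}

\begin{proof}
Here $A=\{y^9,y^{10}\}$ and $B=\{x^9,x^{10}\}$. Put
$$S=\{(x^9,y^9),\ (x^{10},y^{10})\},\qquad S^c=\{(y^9,x^9),\ (x^4y^6,x^{10}),\ (y^{10},x^4y^6)\}.$$
The only proper multiple of $y^9$ in $F$ is $y^{10}$, which has none, and $\ell(y^9)=9\leq10=\ell(y^{10})$. So $S$ is a system. The monomials $x^9$ and $x^4y^6$ are minimal generators of $I^F$. The only proper divisor of $x^{10}$ in $F^c$ is $x^9$, and $\ell(x^9)=9\geq6=\ell(x^{10})$. So $S^c$ is a system.

The pair is separated, with $j=7$, $d_0=8$ and $d_1=11$. Indeed, $I^E\cap x^7R=(x^7y,x^{11})$ is generated in degrees $8$ and $11$. The socle of $R/(x^7,x^4y^6,y^9)$ is spanned by $x^6y^5$ and $x^3y^8$, both of degree $11$.

By lemma \ref{rigid}, coupled systems would make $A$ and $B$ opposed. The horizontal domino $B$ is not a translate of the vertical domino $A$, so the two degrees would lie in different pieces. But $A$ forces the piece of degree $9$ to come first, and $B$ forces the piece of degree $10$ to come first. This is a contradiction.

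The last assertion follows from theorem \ref{main} and lemma \ref{dilate}.
\end{proof}

\subsection{Uncoupled arrows do not restrict the modules}

From now on the grading is standard. Call a system \emph{two-sided} if its defining inequality also holds when lengths are indexed by origins instead of ends. The conditions of Hering and Maclagan [HM] ask for two-sided systems $S$ and $S^c$.

For a widely separated pair, $\kk A$ is a direct sum of shifted modules $R/J_i$, and $\kk B$ is a direct sum of shifted graded duals $(R/J'_i)^\vee$, where the $J_i$ and $J'_i$ are monomial ideals of finite colength.

\begin{prop}\label{blind}
Let $M$ and $M'$ be any two direct sums of these respective forms with the same Hilbert function. There is a widely separated pair, admitting two-sided systems $S$ and $S^c$, for which $\kk A\simeq M$ and $\kk B\simeq M'$ up to a common shift.
\end{prop}

\begin{proof}
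\emph{The staircases.} Let $R/J_1,\dots,R/J_p$ be the summands of $M$, with generators in degrees $\delta_i$. Let $(R/J'_1)^\vee,\dots,(R/J'_q)^\vee$ be those of $M'$, with socles in degrees $\varepsilon_i$. We allow zero summands, with an assigned degree. After a shift, all the degrees involved lie in $[1,D-1]$ for some $D$. Put
$$L=D+2,\qquad d_0=(p+q+2)L,\qquad d_1=d_0+D,\qquad j=(p+1)L.$$
Write $\langle n,\beta\rangle$ for the monomial of degree $d_0+n$ with $d_y=\beta$, and put
$$s_i=\langle\varepsilon_i,\,iL\rangle,\qquad g_i=\langle\delta_i,\,(q+1+i)L\rangle.$$
Let $E$ consist of the monomials of degree $<d_0$, the divisors of the $s_i$, and the monomials of degree $\leq d_1$ divisible by none of $x^j,g_1,\dots,g_p$.

Fix $n$ with $0\leq n\leq D$, and index the monomials of degree $d_0+n$ by $\beta$. The multiples of $x^j$ form the interval $[0,(q+1)L+n]$. This interval and the intervals of multiples of the $g_i$ are pairwise disjoint and not adjacent. The intervals of divisors of the $s_i$ are also pairwise disjoint and not adjacent, and they lie in $[1,qL]$. This gives conditions 3 and 4 of definition \ref{sep}.

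To check condition 2, let $0<n<D$ and let $m$ have degree $d_0+n$.
\begin{itemize}
\item If $xm$ and $ym$ lie in $I^E+x^jR$, they are adjacent, so they are multiples of the same monomial among $x^j,g_1,\dots,g_p$. Then so is $m$.
\item Let $m\in I^E\cap x^jR$. If $m$ is an endpoint of the interval of multiples of $x^j$, it is a multiple of an endpoint in the previous degree, which lies in $I^E$. Otherwise $m/x$ and $m/y$ both lie in $x^jR$. If both were in $E$, they would divide the same $s_i$, and so would $m$. Hence $m$ is not a minimal generator.
\end{itemize}
Finally, put
$$A=\{mg_i:m\notin J_i\},\qquad B=\{s_i/m:m\notin J'_i\},\qquad F=(E\setminus B)\cup A.$$
The set $B$ is closed under multiplication inside $E$, and every divisor of a monomial of $A$ lies in $A$ or in $E\setminus B$. So $F$ is a staircase, and $(E,F)$ is widely separated with the required modules.

\smallskip
\emph{The systems.} Match the monomial bases of $M$ and $M'$ degree by degree. For each matched couple, add two zero summands to $M'$ and two to $M$, in the degree of the couple. Each couple $P\in A$, $Q\in B$ then has four relays of its degree: $s,s'$ among the $s_i$, and $g',g$ among the $g_i$.

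Number the summands so that, as $d_y$ increases, we meet in turn:
\begin{enumerate}
\item the set $B$;
\item the relays $s$ by nondecreasing degree, then the relays $s'$ by nonincreasing degree;
\item the relays $g'$ by nonincreasing degree, then the relays $g$ by nondecreasing degree;
\item the set $A$.
\end{enumerate}
For each couple, put the arrows $(Q,s),(s,s'),(s',P)$ in $S$, and the arrows $(P,g),(g,g'),(g',Q)$ in $S^c$.

The relays $s,s'$ are maximal in both $E$ and $F$, and the relays $g,g'$ are minimal in both $E^c$ and $F^c$. So no inequality can fail at a relay. Moreover, $A$ is closed under multiplication in $F$ and under division in $E^c$, while $B$ is closed under multiplication in $E$ and under division in $F^c$. It remains to compare a monomial of $A$ or $B$ with a proper multiple in the same set.

Passing to such a multiple raises $d_y$ by an amount in $[0,L)$. It raises $d_y$ by at least $L$ for the associated relays $s,g$, and lowers it for $s',g'$. Hence the arrows $(Q,s)$ and $(s',P)$ get longer, while $(P,g)$ and $(g',Q)$ get shorter. So $S$ and $S^c$ are two-sided systems.
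\end{proof}

Take for instance $M=R/(x,y^2)$, and let $M'$ be the dual of $R/(x^2,y)$, placed in the same degrees. As in theorem \ref{counter}, the two dominoes are not opposed. So even two-sided systems do not imply incidence.

\section{An example}\label{example}

The restriction on degrees in the second part of theorem \ref{exact} cannot be removed. Construct the staircases as in the proof of proposition \ref{blind}, with $D=4$, without relays, and with the following summands in this order:
\begin{itemize}
\item for $M'$, the dual of $R/(x,y^2)$ with socle in degree $3$, then $k$ in degree $1$;
\item for $M$, the module $k$ in degree $3$, then $R/(x^2,y)$ generated in degree $1$.
\end{itemize}
The resulting widely separated pair differs in three couples of monomials:
$$
\begin{array}{c|ccc}
\text{degree}&37&38&39\\ \hline
A&x^7y^{30}&x^8y^{30}&x^{15}y^{24}\\
B&x^{25}y^{12}&x^{33}y^5&x^{33}y^6\\
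\text{length}&18&25&18
\end{array}
$$
Let $S$ consist of the three arrows from $B$ to $A$, and $S^c$ of the three reverse arrows. The only divisibilities within $A$ or $B$ are $x^7y^{30}\mid x^8y^{30}$ and $x^{33}y^5\mid x^{33}y^6$, so the lengths show that both are systems.

For any vertical line, the ends of the crossing arrows come from the same columns of the table in both systems. Taking these monomials as singletons, in the order of degrees $37$, $39$, $38$, shows that they are opposed. So the systems are coupled.

Suppose that a module $N$ as in theorem \ref{exact}(ii) exists. The structure of $N/tN\simeq\kk A$ gives
$$xN_{37}=N_{38}\neq0,\qquad yN_{37}\subset tN_{38}.$$
The structure of $N[t]\simeq\kk B$ shows that $y$ is injective on $N_{38}$. Thus $y(xN_{37})$ has the same length as $N_{38}$, while $x(yN_{37})$ is strictly shorter. This contradicts $xy=yx$, so the pair is not incident.

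\bigskip\noindent
{\bf Bibliography}

\medskip\noindent
[AIK]: Altafi, N., Iarrobino, A. and Khatami, L.: Complete intersection Jordan types in height two. \textit{J. Algebra 557 (2020)}; arXiv:1810.00716.

\noindent
[E]: Evain, L.: Incidence relations among the Schubert cells of equivariant Hilbert schemes. arXiv:math/0005233; published version in \textit{Math. Z. 242 (2002)}. Section numbers refer to the arXiv version.

\noindent
[ES]: Ellingsrud, G. and Str{\o}mme, S. A.: On the homology of the Hilbert scheme of points in the plane. \textit{Invent. Math. 87 (1987), 343--352}.

\noindent
[HM]: Hering, M. and Maclagan, D.: The $T$-graph of a multigraded Hilbert scheme. \textit{Experiment. Math. 21 (2012)}; arXiv:1110.1861.

\noindent
[R]: Riedtmann, C.: Degenerations for representations of quivers with relations. \textit{Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 275--301}.

\noindent
[SZ]: Saor\'{\i}n, M. and Zimmermann, A.: Degenerating $0$ in triangulated categories. arXiv:1901.09713.

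\noindent
[Y]: Yam\'eogo, J.: D\'ecomposition cellulaire de vari\'et\'es param\'etrant des id\'eaux homog\`enes de $\mathbb{C}[[x,y]]$. Incidence des cellules I. \textit{Compositio Math. 90 (1994), 81--98}.

\noindent
[Z]: Zwara, G.: Degenerations of finite-dimensional modules are given by extensions. \textit{Compositio Math. 121 (2000), 205--218}.

\end{document}
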